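\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{setup*}{Main Setup}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\title[Holonomy of log Calabi--Yau manifolds]{Log Calabi--Yau manifolds: holonomy without asymptotics and logarithmic tensors}
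\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal crossing anticanonical divisor in a projective manifold $X$ of dimension $n\ge 2$, other than $n+1$ hyperplanes in $\PP^n$. If one component of $D$ is ample, we prove that every K\"ahler metric on $X\setminus D$ with the logarithmic Calabi--Yau volume form has holonomy $\SU(n)$. The metric need not be complete, and nothing is assumed at infinity. This follows from a comparison of parallel and logarithmic forms which holds for any anticanonical normal crossing boundary. If all components are ample, we determine all logarithmic tensors, and all saturated subsheaves of degree zero of the tensor bundles, for every polarization. In that case we also remove the condition on the volume form for complete metrics, for instance when $n$ is odd or $X=\PP^n$.
\end{abstract}

\maketitle
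\tableofcontents

\section{Introduction}

\subsection{Holonomy, tensors and stability: earlier work}
On a compact K\"ahler manifold with trivial canonical bundle, the holonomy of a Ricci flat K\"ahler metric is determined by the complex structure. This is due to the Bochner principle, which identifies parallel tensors with holomorphic ones \cite{Bea}.

For the open analogue, let $X$ be a projective manifold of dimension $n\ge2$ and let $D=D_1+\dots+D_k$ be a non-zero simple normal crossing divisor with $K_X+D\sim0$. The complement $M:=X\setminus D$ has a holomorphic volume form $\Omega$ with simple poles along $D$. By a \emph{Calabi--Yau metric} we mean any K\"ahler metric $\omega$ on $M$, complete or not, such that
\[\omega^n=c\,i^{n^2}\Omega\wedge\overline\Omega\qquad\text{for some constant }c>0.\]
Complete ones exist if the $D_i$ are ample and $k<n$. This was proved by Tian and Yau \cite{TY} for $k=1$, by Collins and Li \cite{CL} for two proportional components, and by Li and Liu \cite{LL} in general.

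Collins and Guenancia \cite{CG} examined which features of the compact theory persist. Their results include the following.
\begin{enumerate}
\item The Tian--Yau metric has holonomy $\SU(n)$ and makes all logarithmic tensors parallel, and $T_X(-\log D)$ is then stable with respect to $-K_X$.
\item The Collins--Li metric has holonomy $\SU(n)$, but violates the Bochner principle.
\item For two general hypersurfaces of degree $\frac{n+1}2$ in $\PP^n$, the bundle $T_X(-\log D)$ is not polystable, the quasi-Albanese map is not locally trivial, and the universal cover of $M$ has no compactification.
\end{enumerate}
Both holonomy computations use the asymptotics of the metric along $D$, so they are tied to the two constructions.

More recently, Guenancia \cite{Gue26} studied \emph{irreducible Calabi--Yau} pairs, those with no logarithmic $p$-form for $0<p<n$. He showed that their logarithmic tangent bundle is stable for every polarization, and that pairs with ample, linearly independent components are of this kind. His arguments do not give the decomposition of the tensor bundles \cite[Remark 5.3]{Gue26}.

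\subsection{Main results}
We have three aims.
\begin{itemize}
\item Compute the holonomy of Calabi--Yau metrics about which nothing is known at infinity.
\item Describe all logarithmic tensors for any number of ample components, also when the Bochner principle fails.
\item Treat complete Ricci flat K\"ahler metrics whose volume form is not prescribed.
\end{itemize}
Write $T:=T_X(-\log D)$. We call $\PP^n$ with $n+1$ hyperplanes the \emph{simplex}. It has to be excluded, since $(\C^*)^n$ is flat.

\medskip
{\bf Case 1. Ample components.}

\noindent
Here $q:=b_1(M)=h^0(X,\Omega^1_X(\log D))$ is the number of independent linear relations between the classes $c_1(D_i)$. Let $x\in M$ be a point where no non-zero logarithmic $1$-form vanishes; this excludes a set of codimension at least two. Denote by
\[G_q\simeq \SL_{n-q}(\C)\ltimes\Hom(\C^q,\C^{n-q})\]
the subgroup of $\SL(T_x)$ fixing the values of these forms.

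\begin{bigthm}\label{A}
Assume that every $D_i$ is ample and that $(X,D)$ is not the simplex. Let $E:=T^{\otimes a}\otimes(T^*)^{\otimes b}$ with $a,b\ge0$.
\begin{enumerate}
\item {\bf [Holonomy]} Every Calabi--Yau metric on $M$ has holonomy $\SU(n)$. For this item, one ample component is enough.
\item {\bf [Tensors]} Evaluation at $x$ is an isomorphism $H^0(X,E)\simeq E_x^{G_q}$. Hence the Bochner principle holds for every Calabi--Yau metric if $q=0$, and for none if $q>0$.
\item {\bf [Stability]} For every polarization, the saturated subsheaves of degree zero of $E$ correspond bijectively to the $G_q$-submodules of $E_x$. If $q=0$, then $T$ is stable and $E$ is polystable. If $q>0$, then $T$ is indecomposable and not polystable.
\end{enumerate}
\end{bigthm}

{\bf A.1.} The first item contains both holonomy theorems of \cite{CG} and applies to the metrics of \cite{LL}. Ampleness of $D$ alone would not be enough, as a product of two Tian--Yau manifolds shows.

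\smallskip
{\bf A.2.} The group $G_q$ is a version of the algebraic holonomy group of Balaji and Koll\'ar \cite{BK} for a bundle that is only semistable. It is not reductive when $q>0$.

\smallskip
{\bf A.3.} For $q=0$, the stability of $T$ itself is due to Guenancia \cite[Theorems B and C]{Gue26}. For the polarization $-K_X$, \cite{CG} treats the tensor bundles when $k=1$, and the Jordan--H\"older filtration of $T$ when $k<n$ and the $D_i$ are linearly equivalent.

\medskip
{\bf Case 2. Arbitrary boundary.}

\noindent
The Bochner principle can fail because logarithmic forms need not be parallel. In the opposite direction, there is a statement which always holds.

\begin{bigthm}\label{B}
Let $(X,D)$ be any pair as above, and let $H$ be the holonomy group of a Calabi--Yau metric on $M$.
\begin{enumerate}
\item There is an injective morphism of graded algebras $\Phi$ from the parallel holomorphic forms on $M$ to $\bigoplus_pH^0(X,\Omega^p_X(\log D))$. It fixes every parallel form which is logarithmic.
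\item The group $H/H^\circ$ is a finite quotient of $\pi_1(X)$.
\end{enumerate}
If moreover $X$ is simply connected, the following hold.
\begin{enumerate}\setcounter{enumi}{2}
\item We have $H=\SU(n)$, unless $\Omega$ is the wedge product of two logarithmic forms of positive degree.
\item If all logarithmic forms are parallel, then $T$ is polystable for every polarization.
\end{enumerate}
\end{bigthm}

{\bf B.1--2.} A parallel form may have essential singularities along $D$, so we do not try to extend it. We take its cohomology class and project it with Deligne's splitting of the mixed Hodge structure. This projection is multiplicative, and every non-zero parallel form divides $\Omega$.

\smallskip
{\bf B.3--4.} In \cite[comment C.1]{CG} it is asked whether irreducibility of an open Calabi--Yau manifold should be defined by holonomy, by forms or by stability. The last two notions are compared in \cite{Gue26}. Since $X$ is simply connected for an irreducible Calabi--Yau pair \cite[Theorem A]{Gue26}, item (3) shows that all Calabi--Yau metrics on such a pair have holonomy $\SU(n)$.

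\medskip
{\bf Case 3. Arbitrary volume form.}

\noindent
The volume form of a Ricci flat K\"ahler metric on $M$ is $e^ui^{n^2}\Omega\wedge\overline\Omega$, where $u$ is pluriharmonic and has no a priori growth bound. For complete metrics, the topology of the universal cover $\widetilde M$ can replace the normalization.

\begin{bigthm}\label{C}
Assume that every $D_i$ is ample and that $(X,D)$ is not the simplex.
\begin{enumerate}
\item If $q>0$, the quasi-Albanese map is not a topological fiber bundle, and $H_n(\widetilde M,\C)$ is infinite dimensional. Thus $\widetilde M$ is not Zariski open in a compact complex space.
\item Every complete K\"ahler metric on $M$ has irreducible restricted holonomy.
\item Every complete Ricci flat K\"ahler metric on $M$ has restricted holonomy $\SU(n)$ in each of the following cases:
\begin{enumerate}
\item $n$ is odd or $n=2$;
\item $k\ge2$ and the $D_i$ are proportional;
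\item $X$ is $\PP^n$ or a complete intersection in a projective space.
\end{enumerate}
\end{enumerate}
\end{bigthm}

{\bf C.1.} With Theorem~\ref{A}, this shows that the phenomena of \cite[Theorem B]{CG} occur whenever $q>0$, with no genericity assumption.

\smallskip
{\bf C.2--3.} Case (b) covers all the manifolds of \cite{CL}. Outside (a)--(c), one possibility remains that we have not excluded: a complete metric with restricted holonomy $\Sp(n/2)$, $n\ge4$, and with $u$ non-constant.

\section{Preliminaries}

\begin{setup*}
Let $X$ be a projective manifold of dimension $n\ge2$, and let $D=\sum_{i=1}^kD_i\ne0$ be a reduced simple normal crossing divisor such that $K_X+D$ is trivialized by a section $\Omega$. Put $M:=X\setminus D$, $T:=T_X(-\log D)$ and $R^p:=H^0(X,\Omega_X^p(\log D))$.
\end{setup*}

A \emph{tensor bundle} is a bundle $T^{\otimes a}\otimes(T^*)^{\otimes b}$, and its global sections are the \emph{logarithmic tensors}. A \emph{polarization} is a real ample class. A \emph{stratum} is a connected component of an intersection of components of $D$. A minimal stratum has trivial canonical bundle.

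\subsection{Cohomological tools}
By \cite{Del71}, logarithmic forms are closed, and taking cohomology classes identifies $R^p$ with the last step $F^pH^p(M,\C)$ of the Hodge filtration.

\begin{lem}\label{retraction}
There is a morphism of graded algebras $\Pi:H^\bullet(M,\C)\to R^\bullet$ which is the identity on $R^\bullet$.
\end{lem}

\begin{proof}
Consider Deligne's splitting $H^p(M,\C)=\bigoplus_{a,b} I_p^{a,b}$, see \cite[\S3.1]{PS}. Only indices $a\le p$ occur, and $R^p=\bigoplus_bI_p^{p,b}$. The splitting is functorial and compatible with tensor products, and the cup product is a morphism of mixed Hodge structures. Hence $I_p^{a,b}\cdot I_{p'}^{a',b'}\subset I_{p+p'}^{a+a',b+b'}$. The sum of all $I_p^{a,b}$ with $a<p$ is therefore an ideal complementary to $R^\bullet$, and we project along it.
\end{proof}

Let $Z$ be a stratum of codimension $r$, and let $Z^\circ\subset Z$ be the complement of the components not containing $Z$. The unit normal vectors of the components through $Z$ form a principal $(S^1)^r$-bundle $N_Z\to Z^\circ$. A tubular neighborhood gives a map $N_Z\to M$, homotopic in $X$ to the projection.

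\begin{lem}\label{tube}
The class of $\Omega$ is non-zero in $H^n(N_Z,\C)$.
\end{lem}

\begin{proof}
Integration along the fibers sends it to the class of $\pm(2\pi i)^r\Res_Z\Omega$. This is a non-zero logarithmic form, so it is not exact on $Z^\circ$.
\end{proof}

\subsection{Consequences of semistability}
The bundle $T$ is semistable of degree zero for every polarization \cite{CP,Gue16}, and so are all tensor bundles. The variation of the polarization in item (2) below is also used in \cite[\S5]{Gue26}.

\begin{lem}\label{semistable}
In the Main Setup, the following hold.
\begin{enumerate}
\item A non-zero logarithmic tensor does not vanish identically on a prime divisor or on a stratum.
\item If a subsheaf $\cF$ of a tensor bundle has degree zero for one polarization, then $\det\cF$ is numerically trivial. It is thus trivial if $X$ is simply connected.
\item For a minimal stratum $Z$, the map $H^1(X,\C)\to H^1(Z,\C)$ is injective.
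\end{enumerate}
\end{lem}

\begin{proof}
(1) A section vanishing on a divisor gives a subsheaf of positive degree. For a stratum, blow it up. The blow-up, with the reduced preimage of $D$, is again in the Main Setup, and its logarithmic tangent bundle is the pull-back of $T$.

(2) The function $h\mapsto c_1(\cF)\cdot h^{n-1}$ is non-positive on the ample cone and vanishes at some $h_0$. Differentiating at $h_0$ gives $c_1(\cF)^2\cdot h_0^{n-2}=0$, and the Hodge index theorem applies.

(3) If a holomorphic $1$-form pulls back to zero on $Z$, then it vanishes on $Z$ as a section of $T^*$. So it is zero by (1), and we conclude by the Hodge decomposition.
\end{proof}

\subsection{Logarithmic forms and ample components}
For an ample line bundle $L$ and a simple normal crossing divisor $\Delta$, one has \cite[\S6]{EV}
\begin{equation}\label{AN}
H^j(X,\Omega^p_X(\log\Delta)\otimes L^{-1})=0\qquad\text{if }p+j<n.
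\end{equation}
For a component $A$ of $D$ and $D':=D-A$, there is an exact sequence \cite[2.3]{EV}
\begin{equation}\label{seq}
0\to\Omega_X^p(\log D)(-A)\to\Omega^p_X(\log D')\to\Omega_A^p(\log D'|_A)\to0.
\end{equation}
Thus, if $A$ is ample and $0<p<n$, the residue along $A$ of any $\alpha\in R^p$ is the restriction of a unique form
\[\partial_A\alpha\in H^0(X,\Omega^{p-1}_X(\log D'))\subset R^{p-1}.\]

\begin{lem}\label{wahl}
Let $A$ be an ample component with $(X,\cO_X(A))\not\simeq(\PP^n,\cO(1))$. Then
\[H^0(X,\Omega_X^{n-1}(\log D'))=0\qquad\text{and}\qquad H^1(X,\Omega_X^{n-1}(\log D)(-A))\neq0.\]
\end{lem}

\begin{proof}
We have $\Omega^{n-1}_X(\log D')\simeq T_X(-\log D')(-A)\subset T_X(-A)$, and the last bundle has no section by Wahl's theorem \cite{Wahl}. By \eqref{seq}, the form $\Res_A\Omega$ then has non-zero image in the second group.
\end{proof}

If $D$ has an ample component and $(X,D)$ is not the simplex, a component $A$ as in the lemma exists: on $\PP^n$, take one of degree at least two.

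\begin{prop}\label{indec}
Assume that $D$ has an ample component and that $(X,D)$ is not the simplex. Then $R^p\wedge R^{n-p}=0$ for $0<p<n$.
\end{prop}

\begin{proof}
Take $A$ as in Lemma~\ref{wahl}, with local equation $z$. Given $\alpha\in R^p$ and $\beta\in R^{n-p}$, write locally
\[\alpha=\frac{dz}z\wedge\partial_A\alpha+\alpha',\qquad\beta=\frac{dz}z\wedge\partial_A\beta+\beta',\]
where $\alpha'$ and $\beta'$ have no pole along $A$. The global form
\[\gamma:=\partial_A\alpha\wedge\beta+(-1)^p\alpha\wedge\partial_A\beta=\partial_A\alpha\wedge\beta'+(-1)^p\alpha'\wedge\partial_A\beta\]
has no pole along $A$, so it vanishes by Lemma~\ref{wahl}. Hence $\alpha\wedge\beta=\frac{dz}z\wedge\gamma+\alpha'\wedge\beta'$ has no pole along $A$. Being a constant multiple of $\Omega$, it is zero.
\end{proof}

The next result extends \cite[Proposition 2.5]{CG} and \cite[Theorem B]{Gue26}.

\begin{prop}\label{forms}
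If every $D_i$ is ample, then $R^p=\Lambda^pR^1$ for $p<n$.
\end{prop}

\begin{proof}
As $X$ is Fano, it has no holomorphic form of positive degree. Residues identify $R^1$ with $Q:=\{a\in\C^k:\sum a_ic_1(D_i)=0\}$. An intersection of $p<n$ components is non-empty and connected, so the $p$-fold residues of an element of $R^p$ are constants. They define a map $c:R^p\to\Lambda^p\C^k$, which induces the inclusion $\Lambda^pQ\subset\Lambda^p\C^k$ on products of $1$-forms. In particular $\Lambda^pR^1$ injects into $R^p$.

Let $p\ge2$, assume the result in degree $p-1$, and take $\alpha\in R^p$. The contraction of $c(\alpha)$ with the $i$-th coordinate is $\pm c(\partial_{D_i}\alpha)$, which lies in $\Lambda^{p-1}Q$. This holds for all $i$, so $c(\alpha)$ is killed by contraction with any element of $Q^\perp$. That is, $c(\alpha)\in\Lambda^pQ$. After subtracting an element of $\Lambda^pR^1$, we may assume $c(\alpha)=0$. Then all $\partial_{D_i}\alpha$ vanish, since $c$ is injective on $R^{p-1}$. So $\alpha$ is holomorphic on $X$, hence zero.
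\end{proof}

\section{Case of an arbitrary boundary}

We work in the Main Setup and fix a Calabi--Yau metric $\omega$. The form $\Omega$ is holomorphic of constant norm, hence parallel. The formula
\[\alpha'\wedge\star\alpha=\langle\alpha',\alpha\rangle\,\Omega\]
therefore defines a parallel antilinear map $\star$ from $(p,0)$-forms to $(n-p,0)$-forms.

Let $H\subset\SU(V)$ be the holonomy group at a point of $M$ with tangent space $V$. By the theorems of de Rham and Berger--Simons \cite[Chapter 10]{Bes},
\begin{equation}\label{berger}
V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad H^\circ=H_1\times\dots\times H_r,
\end{equation}
where $H_j$ is $\SU(V_j)$ or the compact symplectic group of $V_j$, and acts trivially on the other summands. Completeness is not needed here: $\omega$ is real analytic, so $H^\circ$ is the holonomy group of a small ball.

\subsection{Parallel forms}
\begin{proof}[Proof of Theorem~\ref{B}(1)]
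A parallel $(p,0)$-form $\alpha$ is closed, so we can set $\Phi(\alpha):=\Pi([\alpha])$. By Lemma~\ref{retraction}, $\Phi$ is multiplicative and fixes the parallel logarithmic forms, among them $\Omega$. If $\alpha\ne0$, then
\begin{equation}\label{divide}
\Phi(\alpha)\wedge\Phi(\star\alpha)=\Phi(|\alpha|^2\Omega)=|\alpha|^2\Omega\neq0.
\end{equation}
Hence $\Phi$ is injective.
\end{proof}

\subsection{Holonomy}
The $H^\circ$-invariant $(p,0)$-forms define a unitary local system $\mathbb W^p$ on $M$, whose local sections are parallel forms. Set $\mathbb W:=\bigoplus_p\mathbb W^p$. An element of $H$ acting trivially on its fiber fixes $V_0^*$, the volume form of each $V_j$ and the symplectic forms of the symplectic factors. By \eqref{berger}, it lies in $H^\circ$. So the monodromy group of $\mathbb W$ is exactly $H/H^\circ$.

\begin{lem}\label{nonacyclic}
Let $Z$ be a stratum and let $\mathbb U$ be a non-zero local subsystem of $\mathbb W^p|_{N_Z}$. Then $H^{n-p}(N_Z,\mathbb U)\neq0$.
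\end{lem}

\begin{proof}
Take a local flat orthonormal frame $(\alpha_j)$ of $\mathbb U$, with dual frame $(\alpha_j^*)$. The expressions $\sum\alpha_j\otimes\alpha_j^*$ and $\sum\star\alpha_j\otimes\alpha_j$ do not depend on the frame. They define closed forms on $N_Z$ with values in $\mathbb U^*$ and $\mathbb U$. Their product is $\operatorname{rk}(\mathbb U)\,\Omega$, which is not exact by Lemma~\ref{tube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
{\bf Step 1.} \emph{The local system $\mathbb W$ extends to $X$.}

The fiber of the circle bundle $N_{D_i}$ is a meridian of $D_i$, and it is central in $\pi_1(N_{D_i})$. Its eigenspaces are thus local subsystems of $\mathbb W^p|_{N_{D_i}}$. An eigenspace with eigenvalue $\ne1$ has no cohomology on the fibers, hence none on $N_{D_i}$. By Lemma~\ref{nonacyclic} it is zero. So all meridians act trivially, and the monodromy factors through $\pi_1(X)$.

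\smallskip
{\bf Step 2.} \emph{The monodromy is finite.}

By semistability, no rank one subsheaf of $\Omega^p_X$ has positive Iitaka dimension. So $X$ is special in the sense of Campana, and every linear representation of $\pi_1(X)$ has virtually abelian image \cite[\S2 and Theorem 7.8]{Cam}. After replacing $X$ by a finite \'etale cover, each $\mathbb W^p$ is a sum of unitary local systems $\mathbb U$ of rank one.

Let $Z$ be a minimal stratum. By Lemma~\ref{nonacyclic} and the Leray spectral sequence of $N_Z\to Z$, we have $H^\bullet(Z,\mathbb U)\ne0$. The same holds on a finite \'etale cover of $Z$ which is the product of a torus and a simply connected manifold \cite{Bea}. On such a product, a non-trivial local system of rank one has no cohomology. So $\mathbb U|_Z$ has finite order. By Lemma~\ref{semistable}(3), the image of $H_1(Z,\mathbb Z)$ has finite index in $H_1(X,\mathbb Z)$. Hence $\mathbb U$ has finite order.
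\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
If $X$ is simply connected, then $H=H^\circ$. If $H\neq\SU(n)$, then \eqref{berger} gives a non-zero parallel $(p,0)$-form with $0<p<n$. Now \eqref{divide} writes $\Omega$ as a product of logarithmic forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Let $A$ be an ample component. For small rational $\varepsilon>0$, the pair $(X,(1-\varepsilon)(D-A))$ is klt and log Fano, so $X$ is simply connected \cite{Tak}. Apply Theorem~\ref{B}(3) and Proposition~\ref{indec}.
\end{proof}

\subsection{The Bochner principle implies polystability}
\begin{proof}[Proof of Theorem~\ref{B}(4)]
It suffices to split off any saturated subsheaf $\cF\subset T$ of degree zero and rank $0<r<n$. By Lemma~\ref{semistable}(2), $\det\cF$ is generated by some $v\in H^0(X,\Lambda^rT)$. The logarithmic form $\beta:=\iota_v\Omega$ is parallel by assumption, so there is a parallel form $\alpha$ with $\alpha\wedge\beta=\Omega$. Applying $\Phi$ gives $\Phi(\alpha)\wedge\beta=\Omega$, that is, $\Phi(\alpha)(v)=\pm1$ on $X$. Hence $\cF$ is a subbundle, on which $\Phi(\alpha)$ is a volume form. The map
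\[T\longrightarrow\Lambda^{r-1}\cF^*,\qquad \xi\longmapsto(\iota_\xi\Phi(\alpha))|_{\cF}\]
restricts to an isomorphism on $\cF$, so its kernel is a complement.
\end{proof}

\section{Case of ample components}

\begin{setup}\label{ample}
In the Main Setup, suppose that every $D_i$ is ample and that $(X,D)$ is not the simplex. Put $q:=\dim R^1=b_1(M)$.
\end{setup}

This setup is in force from now on. The manifold $X$ is Fano, hence simply connected, and $M$ is affine. The first assertion below is also in \cite[Theorem 1.3]{LL}.

\begin{lem}\label{count}
We have $k\le n$, and so $q\le n-1$. If $k=n$, then $q=n-1$.
\end{lem}

\begin{proof}
Suppose $k\ge n$, and let $S$ be the intersection of $n-2$ components. Then $-K_S$ is a sum of at least two ample divisors, so $S$ is a del Pezzo surface without $(-1)$-curves. Either $S=\PP^2$, or $S=\PP^1\times\PP^1$ and there are two summands, both of bidegree $(1,1)$. In both cases the summands are proportional. Since $H^2(X,\Q)\to H^2(S,\Q)$ is injective and the $n-2$ components were arbitrary, all the $D_i$ are proportional. Thus $q=k-1$ and $X$ has index at least $k$. If $k>n$, the Kobayashi--Ochiai theorem shows that the pair is the simplex.
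\end{proof}

\subsection{Logarithmic tensors and stability}
Call a point of $X$ \emph{good} if no non-zero logarithmic tensor vanishes there.

\begin{lem}\label{good}
Every prime divisor and every stratum contains a good point.
\end{lem}

\begin{proof}
Let $E$ be a tensor bundle, and let $\sigma_1,\dots,\sigma_r$ be a maximal family of generically independent sections. By Lemma~\ref{semistable}(1), $w:=\sigma_1\wedge\dots\wedge\sigma_r$ does not vanish identically on any prime divisor or stratum. Any section of $E$ has the form $\sum f_j\sigma_j$ with $f_j$ rational, and $f_jw$ is regular by Cramer's rule. So the $f_j$ have no poles and are constant. Evaluation is therefore injective on $H^0(X,E)$ wherever $w\neq0$. There are only countably many $E$ to consider.
\end{proof}

Fix a good point $x$, chosen in $Z:=D_1\cap\dots\cap D_k$ if $k<n$. Set $V:=T_x$, and let $G\subset\GL(V)$ be the group fixing the values at $x$ of all logarithmic tensors.

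\begin{prop}\label{reduction}
Let $E$ be a tensor bundle.
\begin{enumerate}
\item The structure group of $T$ reduces to $G$ on an open set $X^\circ\ni x$ whose complement has codimension at least two. Evaluation gives $H^0(X,E)\simeq E_x^G$.
\item The group $G$ is connected and has no non-trivial character.
\item For every polarization, the saturated subsheaves of degree zero of $E$ correspond bijectively to the $G$-submodules of $E_x$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $P\to X$ be the principal $\GL(V)$-bundle of isomorphisms $V\to T_y$. An irreducible submodule of $\cO(P)$ corresponds to a section of a direct summand of a tensor bundle. Hence the restriction $\cO(P)\to\cO(P_y)$ is injective for every good point $y$.

Choose a finite tuple $\sigma$ of logarithmic tensors such that $G$ is the stabilizer of $w:=\sigma(x)$. View $\sigma$ as an equivariant map from $P$ to a $\GL(V)$-module. If $y$ is good, the orbit $\sigma(P_y)$ is dense in $\overline{\sigma(P)}$ by the injectivity above. So it equals $O:=\GL(V)\cdot w$, which is open in $\overline{\sigma(P)}$. The open set $X^\circ:=\{y:\sigma(P_y)=O\}$ thus meets every prime divisor, by Lemma~\ref{good}. The required reduction is $\sigma^{-1}(w)\to X^\circ$. A vector of $E_x^G$ defines a section over $X^\circ$, which extends to $X$ by Hartogs' theorem.

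(2) Since $\GL(V)/G\simeq O$ is quasi-affine, every finite dimensional $G$-module embeds in a $\GL(V)$-module \cite{BHM}. Let $L$ be the line bundle on $X$ extending the one associated with a character $\chi$. Both $L$ and $L^{-1}$ embed in sums of tensor bundles. So $L$ has degree zero, and it is trivial by Lemma~\ref{semistable}(2). The line on which $G$ acts by $\chi$ is then spanned by the value of a tuple of logarithmic tensors, whence $\chi=1$.

As $X^\circ$ is simply connected, the structure group reduces further to $G^\circ$. So $G^\circ$-invariant tensors extend to $X$ and are $G$-invariant. Embedding the regular representation of $G/G^\circ$ in a $\GL(V)$-module gives $G=G^\circ$.

(3) A submodule defines a subbundle over $X^\circ$, with trivial determinant by (2), and hence a saturated subsheaf of degree zero. Conversely, let $\cF$ be such a subsheaf, of rank $r$. By Lemma~\ref{semistable}(2), its determinant is generated by a section $v$ of $\Lambda^rE$. The vector $v(x)$ is non-zero, decomposable and invariant, so it defines a submodule. The determinant of the associated subsheaf has a generator which agrees with $v$ at $x$, hence everywhere. This subsheaf is therefore $\cF$.
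\end{proof}

We find elements of $G$ by restricting to $Z$. Harmonic representatives of extension classes are used in a similar way in \cite[\S3]{Sim}. Let $\mathfrak t\subset V$ be the span of the vectors $z_i\partial/\partial z_i$, where $z_i$ is a local equation of $D_i$.

\begin{lem}\label{rankone}
If $k<n$, then $\operatorname{Lie}G$ contains a nilpotent endomorphism of rank one which vanishes on $\mathfrak t$.
\end{lem}

\begin{proof}
The sequence $0\to\cO_Z^k\to T|_Z\to T_Z\to0$ is the Atiyah sequence of the normal bundles of the $D_i$. Up to a constant, its class is $(c_1(D_i)|_Z)_i\neq0$. Choose a Ricci flat K\"ahler metric on $Z$, and represent this class by a harmonic $(0,1)$-form $\beta$ with values in $\Hom(T_Z,\cO_Z^k)$. Then $T|_Z$ is $\cO_Z^k\oplus T_Z$ with the operator $\bar\partial+\beta$.

Give $\cO_Z^k$ degree one and $T_Z$ degree zero. The restriction of a logarithmic tensor has homogeneous components $\sigma_j$, zero for $j\ll0$, which satisfy
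\[\bar\partial\sigma_{j+1}=-\beta\cdot\sigma_j.\]
Suppose that $\sigma_j$ is parallel. Then $\beta\cdot\sigma_j$ is the image of $\beta$ under a parallel bundle map, so it is harmonic. It is also exact, hence zero. So $\sigma_{j+1}$ is holomorphic, and it is parallel by the Bochner principle on the compact manifold $Z$. By induction, all $\sigma_j$ are parallel and killed by $\beta$. Thus $G$ contains the holonomy group of $Z$, acting trivially on $\mathfrak t$, and $\operatorname{Lie}G$ contains the values of $\beta$ at $x$.

If $Z$ is an elliptic curve, $\beta$ is a non-zero constant form, and any non-zero value will do. If $\dim Z\ge2$, then $Z$ is simply connected by the Lefschetz theorem. Its holonomy is a non-trivial product of special unitary and symplectic groups, whose complexified Lie algebras contain nilpotent elements of rank one.
\end{proof}

\begin{rem}
In Step 1 of the proof of \cite[Theorem 3.6]{CG}, the bundle $T|_D$ is taken to split as $\cO_D\oplus T_D$. The extension above is not split, and we do not use that proof. The statement of that theorem is recovered here.
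\end{rem}

\begin{proof}[Proof of Theorem~\ref{A}(2) and (3)]
View $R^1$ as a subspace of $V^*$, and let $F\subset V$ be its annihilator, of dimension $n-q\ge1$. Define $G_q\subset\SL(V)$ as in the introduction. Clearly $G\subset G_q$, and we prove equality.

\smallskip
{\bf Step 1.} \emph{Every non-zero $G$-submodule $U\subset V$ contains $F$.}

The line $\det U^\perp$ lies in $\Lambda^pV^*$ for some $p<n$. It is fixed pointwise, as $G$ has no character. By Propositions~\ref{reduction}(1) and~\ref{forms}, it lies in $\Lambda^pR^1$. So $U^\perp\subset R^1$.

\smallskip
{\bf Step 2.} \emph{The image $\overline G$ of $G$ in $\GL(F)$ is $\SL(F)$.}

By Step 1 and Proposition~\ref{reduction}(2), $\overline G$ is connected, irreducible and semisimple. This suffices if $\dim F\le2$. Otherwise $k<n$ by Lemma~\ref{count}. A logarithmic $1$-form is determined by its residues, so $F+\mathfrak t=V$. The element given by Lemma~\ref{rankone} is therefore non-zero on $F$, and $\overline G$ contains a transvection. A connected irreducible semisimple group containing a transvection is $\SL(F)$ or $\Sp(F)$, see \cite[Chapter 1]{Katz}. In the second case, the wedge product of the symplectic form with a basis of $R^1$ is a non-zero invariant form of degree $q+2<n$. This contradicts $R^{q+2}=\Lambda^{q+2}R^1=0$.

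\smallskip
{\bf Step 3.} \emph{The unipotent radical.}

The kernel of $G\to\SL(F)$ is an $\SL(F)$-submodule of $\Hom(V/F,F)=R^1\otimes F$. So it equals $B\otimes F$ for a subspace $B\subset R^1$. A Levi subgroup of $G$ preserves a complement $F'$ of $F$ and acts trivially on it. If $B\ne R^1$, a non-zero vector of $F'$ annihilated by $B$ is fixed by $G$, contrary to Step 1. Hence $G=G_q$.

\smallskip
{\bf Step 4.} \emph{Conclusion.}

In the proof of Proposition~\ref{reduction}, we may now take for $\sigma$ the form $\Omega$ together with a basis of $R^1$. Then $X^\circ$ is the set where this basis is independent. The descriptions of tensors and subsheaves hold at every point of $X^\circ$, since these objects are constant in the frames of the reduction.

If $q=0$, logarithmic tensors are $\SL_n$-invariant, so they are parallel for any connection preserving $\Omega$. Moreover $V$ is irreducible and $E_x$ is semisimple, which gives stability and polystability. If $q>0$, a non-zero element of $R^1$ is not parallel, by Theorem~\ref{A}(1). By Step 1, the module $V$ is then reducible and indecomposable.
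\end{proof}

\subsection{The universal cover}
The group $\pi:=\pi_1(M)$ is abelian of rank $q$, by \cite{Nori} and \cite[Corollary 2.2]{CG}. The first item below is standard; see \cite{Lib} for the topology of such complements. We write $e(M)$ for the Euler number.

\begin{lem}\label{twisted}
The following hold.
\begin{enumerate}
\item If $\LL$ is a non-trivial local system of rank one on $M$, then $H^p(M,\LL)=H^p_c(M,\LL)=0$ for $p\ne n$.
\item If $k\ge2$, then $e(M)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $j:M\to X$ be the inclusion. Since $X$ is simply connected, $\LL$ has non-trivial monodromy around some $D_i$, and the stalks of $Rj_*\LL$ vanish on $D_i$. So $H^p(M,\LL)=H^p_c(X\setminus D_i,Rj_*\LL)$. As $Rj_*\LL[n]$ is perverse and $X\setminus D_i$ is affine, this vanishes for $p<n$ by Artin's theorem. It vanishes for $p>n$ because $M$ is affine. Poincar\'e duality gives the rest.

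(2) Take $A$ as in Lemma~\ref{wahl}. By Riemann--Roch,
\[e(M)=\int_Xc_n(T)=\sum_p(-1)^p\chi(X,\Omega^p_X(\log D)(-A)).\]
Both $A$ and $D-A$ are ample. By \eqref{AN} and Serre duality, $\Omega^p_X(\log D)(-A)$ has cohomology only in degree $n-p$. So $(-1)^ne(M)$ is a sum of dimensions, and the term $p=n-1$ is positive by Lemma~\ref{wahl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1) and (2)]
Suppose first that $q>0$. Then $k\ge2$ and $e(M)\ne0$, so the quasi-Albanese map $M\to(\C^*)^q$ is not a fiber bundle.

The homology of $\widetilde M$ is computed by a finite complex of finitely generated free $\C[\pi]$-modules. By Lemma~\ref{twisted}, its localization at any non-trivial character is quasi-isomorphic to a free module of rank $|e(M)|>0$ placed in degree $n$. So $H_n(\widetilde M,\C)$ has support of dimension $q$ and is infinite dimensional. This proves (1), since Zariski open subsets of compact complex spaces have finite dimensional homology. For $p<n$, the module $H_p(\widetilde M,\C)$ is supported at one point, hence is finite dimensional.

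By de Rham's theorem, (2) follows if $\widetilde M$ is not biholomorphic to a product $M_1\times M_2$ with $n_i:=\dim M_i>0$. The factors of such a product are Stein, so they have no homology above their dimension, and
\[H_n(\widetilde M,\C)=H_{n_1}(M_1,\C)\otimes H_{n_2}(M_2,\C).\]
If $q>0$, the right side is finite dimensional, as $H_{n_i}(M_i,\C)\subset H_{n_i}(\widetilde M,\C)$. This is a contradiction.

If $q=0$, the cover is finite, and $H^p(\widetilde M,\C)=H^p(M,\C)$ for $p<n$ by Lemma~\ref{twisted}. The K\"unneth formula and the injectivity of pull-back then write $[\Omega]$ as a sum of products of classes of degrees $n_1$ and $n_2$ on $M$. Applying $\Pi$ contradicts Proposition~\ref{indec}.
\end{proof}

\subsection{Complete metrics with arbitrary volume form}
Let $\omega$ be a complete Ricci flat K\"ahler metric on $M$. By Theorem~\ref{C}(2), its restricted holonomy is $\SU(n)$ or $\Sp(n/2)$. This proves case (a) of Theorem~\ref{C}(3).

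Assume from now on that $n=2m\ge4$ and that the restricted holonomy is $\Sp(m)$. There is then a parallel holomorphic symplectic form $\sigma$ with values in a unitary local system $\mathbb S$ of rank one. The next lemma adapts an argument of Hitchin \cite{Hit}, which was turned into a constraint on the intersection form in \cite{HHM}. A cohomological hypothesis replaces their growth condition.

\begin{lem}\label{sign}
Let $\LL$ be a unitary local system of rank one with $H_c^{n+2}(M,\LL\otimes\mathbb S^{j})=0$ for $j=0,\pm1$. Then $(-1)^m\int_Ma\wedge\bar a\ge0$ for every $a\in H^n_c(M,\LL)$.
\end{lem}

\begin{proof}
Let $\mathcal B$ denote the $L^2$ closure of the differentials of compactly supported forms, in the relevant degree and with the relevant coefficients. Represent $a$ by a compactly supported form, and let $h$ be its projection to $\mathcal B^\perp$. Then $h$ is closed and coclosed, and $\int h\wedge\bar h=\int a\wedge\bar a$.

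Let $\tau$ be one of $\omega,\sigma,\bar\sigma$. By hypothesis $\tau\wedge a\in\mathcal B$. Since $\tau$ is closed and bounded, also $\tau\wedge h\in\mathcal B$. As $\tau$ is parallel, the $L^2$ form $\tau\wedge h$ is killed by the Laplacian. By completeness it is coclosed, hence orthogonal to $\mathcal B$. So $\tau\wedge h=0$.

Wedging with $\sigma$ is injective on $(p,n-p)$-forms for $p<m$, and wedging with $\bar\sigma$ is injective for $p>m$. So $h$ has type $(m,m)$, and it is primitive because $\omega\wedge h=0$. The pointwise Hodge--Riemann relations give $(-1)^mh\wedge\bar h\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(3), cases (b) and (c)]
{\bf Step 1.} \emph{Reduction to linearly equivalent components.}

In both cases $\cO_X(D_i)\simeq L^{d_i}$ for an ample $L$; in case (c) we take $L=\cO(1)$. Let $s_i$ be an equation of $D_i$. The variety $\{t_i^{d_i}=s_i,\ 1\le i\le k\}\subset L^{\oplus k}$ is smooth, connected and \'etale over $M$. With the $k\le n$ divisors $\{t_i=0\}$, it is again in Setup~\ref{ample}. In case (c) it is again a complete intersection. Pulling back the metric, we may assume that $\cO_X(D_i)\simeq L$ for all $i$.

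\smallskip
{\bf Step 2.} \emph{The case $k=1$.}

Now $X$ is a complete intersection with $K_X=\cO(-1)$. Its primitive Hodge numbers $h^{p,n-p}$ are non-zero for $0<p<n$ by \cite[Th\'eor\`eme 2.5]{Del73}. A non-zero primitive class of type $(m+1,m-1)$ restricts to zero on the hyperplane section $D$. So it comes from some $a\in H^n_c(M,\C)$, and $(-1)^m\int a\wedge\bar a<0$. The Gysin sequence gives $H^{n-2}(M,\C)=0$. Together with Lemma~\ref{twisted}, this shows that $H_c^{n+2}$ vanishes for every local system of rank one. We obtain a contradiction with Lemma~\ref{sign}.

\smallskip
{\bf Step 3.} \emph{A parity constraint for $k\ge2$.}

For integers $0<s<k$, put
\[h_p(s):=h^{n-p}(X,\Omega_X^p(\log D)\otimes L^{-s}).\]
We claim that $h_p(s)\ne0$ forces $p\equiv m\pmod 2$. Choose a large prime $\ell$ and integers $0<a_i<\ell$ with $\sum a_i=s\ell$. Let $Y\to X$ be the normalized cyclic cover given by an $\ell$-th root of $\prod s_i^{a_i}$. It is projective, with quotient singularities.

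The eigensheaf $L^{-s}$ of this cover has a logarithmic connection with residues $a_i/\ell$. Its local system $\LL$ has monodromy of order $\ell$ around every $D_i$. The corresponding eigenspace of $H^j(Y,\C)$ is $H_c^j(M,\LL)=H^j(M,\LL)$, and its part of type $(p,j-p)$ is $H^{j-p}(X,\Omega^p_X(\log D)\otimes L^{-s})$; see \cite[\S3]{EV} and \cite[\S1]{Ste}. This eigenspace vanishes for $j\ne n$, so its elements are primitive. If $h_p(s)\neq0$, the Hodge--Riemann relations on $Y$ give $a\in H^n_c(M,\LL)$ with $(-1)^p\int a\wedge\bar a>0$. For large $\ell$ we have $\LL\not\simeq\mathbb S^{\pm1}$, so Lemmas~\ref{twisted} and~\ref{sign} prove the claim.

It remains to find non-zero numbers $h_p(s)$ with $p$ of both parities.

\smallskip
{\bf Step 4.} \emph{The case $k\ge3$.}

Since $k\le n$, neither $(X,L)$ nor $(D_1,L|_{D_1})$ is a projective space with its hyperplane bundle. Lemma~\ref{wahl} on $X$ gives $h_{n-1}(1)\ne0$. The same lemma on $D_1$ gives
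\[H^1\big(D_1,\Omega_{D_1}^{n-2}(\log(D-D_1)|_{D_1})\otimes L^{-1}\big)\ne0.\]
Tensor \eqref{seq}, for $A=D_1$ and $p=n-2$, with $L^{-1}$. By \eqref{AN}, the group above injects into $H^2(X,\Omega^{n-2}_X(\log D)\otimes L^{-2})$. So $h_{n-2}(2)\neq0$, contrary to Step 3.

\smallskip
{\bf Step 5.} \emph{The case $k=2$.}

Set $Z:=D_1\cap D_2$.

\begin{claim}\label{van}
The restriction $H^{n-1}(X,\Q)\to H^{n-1}(D_1,\Q)$ is not surjective.
\end{claim}

\begin{proof}[Proof of Claim~\ref{van}]
Let $f:=s_1/s_2:M\to\C^*$ and $X_t:=\{s_1=ts_2\}$. Each $X_t$ is smooth along its ample divisor $Z$, so its singularities are isolated. Since $e(M)\ne0$, the map $f$ is not a fiber bundle. Hence some $X_{t_0}$ with $t_0\in\C^*$ has a singular point $y$.

Suppose that the claim fails. By the Lefschetz theorem and equality of Betti numbers, $H_{n-1}(X_t,\Q)\to H_{n-1}(X,\Q)$ is then injective for every smooth $X_t$. Cycles in the Milnor fiber at $y$ lie in a ball, so they vanish in $H_{n-1}(X_t,\Q)$. The intersection form of the Milnor fiber is therefore zero. As the Dynkin diagram of an isolated hypersurface singularity is connected \cite[Chapter 3]{AGV}, the point $y$ is a node.

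Let $t$ tend to $t_0$ along a ray, and let $\delta_t\subset X_t\setminus Z$ be the vanishing sphere. It is rationally trivial in $X_t$. By the Gysin sequence, it is homologous to the tube over a class $\gamma\in H_{n-2}(Z,\Q)$, which can be taken independent of $t$. The form $\Omega/d\log f$ on $X_t$ has residue $\pm\Res_Z\Omega$ along $Z$. So
\[\int_{\delta_t}\frac{\Omega}{d\log f}=\pm2\pi i\int_\gamma\Res_Z\Omega\]
is constant. In Morse coordinates at $y$, however, the left side equals $c(t-t_0)^{m-1}(1+o(1))$ with $c\ne0$. This is impossible since $m\ge2$.
\end{proof}

Let $C$ be the cokernel of $H^{n-1}(X\setminus D_2)\to H^{n-1}(D_1\setminus Z)$. By \eqref{seq} and the degeneration of the Hodge spectral sequence, $\dim\operatorname{Gr}^p_FC\le h_p(1)$. The group $H^{n-3}(Z)$ comes from $X$, so its Gysin image in $H^{n-1}(D_1)$ does too. Hence
\[W_{n-1}C=H^{n-1}(D_1)/H^{n-1}(X).\]
By Claim~\ref{van}, this is a non-zero Hodge structure of odd weight. Hodge symmetry shows that $h_p(1)\ne0$ for values of $p$ of both parities. This contradicts Step 3 and completes the proof.
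\end{proof}

\end{document}
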